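# Existence and Oddness of Feedback Nash Equilibria in LQ Infinite-Horizon Discrete-Time Dynamic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether an infinite-horizon, discrete-time, linear-quadratic (LQ) game has a feedback Nash equilibrium (F-NE). First, we prove a parity principle: equilibrium gains may escape to infinity as the data vary, but the parity of their number is preserved as long as the closed-loop eigenvalues stay away from the unit circle. Second, we prove that a generic game has a finite, odd number of F-NE, hence at least one, in two regimes. These are $N$-player games with a fully actuated player and two-player games with scalar inputs. The state dimension is arbitrary, and no open-loop stability or weak coupling is assumed. Finally, we exhibit a stable, reachable game with positive definite weights and no F-NE, so existence does not hold for all data.

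**Keywords.** Infinite-horizon dynamic games; feedback Nash equilibria; coupled Riccati equations; real algebraic geometry.

## 1. Introduction

LQ dynamic games are the basic model of several decision makers steering a common system [1, 5]. With a single player, stabilizability and positive definite weights guarantee an optimal stationary feedback. With several players, the first question is whether a stationary equilibrium exists at all.

In discrete time, Monti, Nortmann, Mylvaganam and Sassano [10] characterized F-NE as the stabilizing solutions of coupled matrix equations, and observed that these equations are not quadratic. They left their solvability open. For scalar dynamics, the existence and number of equilibria are by now well studied [4, 11, 15]. The lack of multidimensional existence conditions was pointed out in [14]. Explicit conditions have since been obtained by a contraction argument [7], but they require $\|A\|<1$ and small input matrices. In continuous time, a fixed-point argument under a sufficient degree of stability goes back to [13].

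We prove that a generic game, of any state dimension $n$, has an odd number of F-NE in each of the following cases. Here $m_i$ is the number of inputs of player $i$.

- There are $N$ players with general positive definite stage costs, and $m_i\ge n$ for some $i$ (Theorem 4.3(a)).
- There are $N$ players with costs of the form used in [10], $m_i\ge n$ for some $i$, and the players with $m_j<n$ have at most $n$ inputs in total (Theorem 4.3(b)).
- There are two players, with either type of cost, and $m_1=m_2=1$ (Theorem 5.4).

Corollaries 4.4 and 5.5 give explicit conditions under which an F-NE exists for all positive definite state weights. To our knowledge, these are the first existence results for general-sum games of this type that need neither scalar dynamics nor a smallness condition. The remaining input dimensions are not settled here.

The conclusion parallels the oddness theorem for finite games [6, 16]. The difficulty is that the equilibria are not locally bounded, so the usual homotopy argument fails. We instead continue them through infinity, using the classical fact that half-branches of a real algebraic curve come in pairs [2]. This requires control of the closed-loop spectrum only. For scalar inputs we also use Kalman's return-difference identity [9], whose role in games is studied in [8], and a symmetry argument in the spirit of Borsuk's theorem [3].

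Section 2 states the problem and Section 3 proves the parity principle. Sections 4 and 5 treat the two regimes. Section 6 gives the example, and Section 7 concludes.

**Notation.** A matrix $F$ is *stable* if its spectral radius $\rho(F)$ is less than one. The conjugate transpose is denoted by $^{\mathsf H}$. For a real rational matrix $f$ we write $f^\sim(z)=f(1/z)^\top$. The coefficient of $z^t$ in a polynomial $f$ is $f_t$. A property is *generic* if it holds outside a proper algebraic subset of the data. Basic facts on semialgebraic sets are used as in [2]. In particular, a semialgebraic set of positive codimension lies in a proper algebraic set.

## 2. Problem statement and preliminaries

Consider the system
$$x(k+1)=Ax(k)+\sum_{i=1}^N B_iu_i(k)=Ax(k)+Bu(k),$$
with $x\in\mathbb R^n$ and $u_i\in\mathbb R^{m_i}$. Let $w=(x,u)$ and define $E_i$ by $u_i=E_i^\top w$. Player $i$ minimizes
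$$J_i=\frac12\sum_{k=0}^\infty w(k)^\top H_iw(k).$$
We consider two classes of costs.

- *General costs:* $H_i\succ0$. The data are $(A,B,H_1,\dots,H_N)$.
- *Standard costs:* $w^\top H_iw=x^\top Q_ix+u_i^\top R_iu_i$, with $Q_i\succ0$ and $R_i\succ0$. We fix the $R_i$ and rescale the inputs so that $R_i=I$. The data are $(A,B,Q_1,\dots,Q_N)$.

**Definition 2.1.** A gain $K$ with block rows $K_i$ is an *F-NE* if $F=A+BK$ is stable and no player can lower its cost, from any initial state, by replacing $K_i$ with another gain that keeps the closed loop stable.

For a stabilizing $K$, let $C=\begin{bmatrix}I\\K\end{bmatrix}$, and define $P_i$ and $\Lambda_i$ by
$$P_i=C^\top H_iC+F^\top P_iF,\qquad \Lambda_i=E_i^\top H_iC+B_i^\top P_iF. \tag{2.1}$$
Let $\Lambda$ have block rows $\Lambda_i$. It is a rational function of $K$ and the data. For standard costs, the next lemma is the characterization in [10].

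**Lemma 2.2.** Suppose that $H_i\succeq0$ for all $i$. A stabilizing $K$ is an F-NE if and only if $\Lambda=0$.

**Proof.** Let player $i$ use $K_i+\Delta$, with $F'=F+B_i\Delta$ stable. Its cost matrix changes by
$$\sum_{k\ge0}(F'^{\top})^k\big(\Delta^\top\Lambda_i+\Lambda_i^\top\Delta+\Delta^\top W_i\Delta\big)F'^k,$$
where $W_i=E_i^\top H_iE_i+B_i^\top P_iB_i\succeq0$. If $\Lambda_i=0$, the change is positive semidefinite. Otherwise $\Delta=-\varepsilon\Lambda_i$ is a profitable deviation for small $\varepsilon>0$. $\square$

For arbitrary symmetric $H_i$, we call a stabilizing zero of $\Lambda$ an *equilibrium*.

## 3. A parity principle

A *family* is an open semialgebraic set $\Theta\subset\mathbb R^q$ of data. The data are either $(A,B,H_1,\dots,H_N)$ with symmetric $H_i$, or $(A,B,Q_1,\dots,Q_N)$ with standard costs.

An *escaping sequence* at $\theta\in\Theta$ consists of games $\theta^k\to\theta$ in $\Theta$ and equilibria $K^k$ of $\theta^k$ such that $\|K^k\|\to\infty$ or $\rho(F^k)\to1$. We call $\theta$

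- *proper* if it has no escaping sequence;
- *marginal* if it has an escaping sequence with $\rho(F^k)\to1$;
- *regular* if it is proper and $\partial\Lambda/\partial K$ is invertible at each of its equilibria.

These conditions are semialgebraic. A diagonal argument shows that the non-proper games and the marginal games form closed subsets of $\Theta$. By the implicit function theorem, the regular games form an open set on which the number of equilibria is finite and locally constant. By compactness, **a proper game that is a limit of games with equilibria has an equilibrium.**

**Lemma 3.1.** In every family, a generic game is regular.

**Proof.** We first show that $\Lambda$ is a submersion in $(\theta,K)$. If the $H_i$ are free, add $2(u_i-K_ix)^\top Z_ix$ to the stage cost of player $i$. This leaves $P_i$ unchanged and adds the arbitrary matrix $Z_i$ to $\Lambda_i$. For standard costs, combine any variation $\delta K$ with $\delta A=-B\,\delta K$ and $\delta Q_i=-\delta(K_i^\top K_i)$. Then $\delta F=0$, $\delta P_i=0$ and $\delta\Lambda=\delta K$.

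Hence the equilibrium pairs $(\theta,K)$ form a semialgebraic manifold $\mathcal E$ of dimension $q$. By Sard's theorem, for generic $\theta$ the map $\partial\Lambda/\partial K$ is invertible at every equilibrium.

Now identify the space of gains with an open ball through $K\mapsto K/(1+\|K\|)$. The non-proper games lie in the projection of $\overline{\mathcal E}\setminus\mathcal E$, which has dimension less than $q$. $\square$

**Theorem 3.2.** Let $\Theta$ be a connected family in which the marginal games have codimension at least two. Then the number of equilibria has the same parity at all regular games.

**Proof.** The non-marginal games form a connected open set, and regular games are dense. It therefore suffices to compare two regular games in a ball containing no marginal game. By Lemma 3.1, after a small perturbation the segment $\theta(s)$ joining them contains only finitely many non-regular games. Let $\theta(s_0)$ be one of them.

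On each side of $s_0$, the equilibria are given by finitely many continuous semialgebraic functions of $s$. Call their germs at $s_0$ *half-branches*. We must show that the total number of half-branches is even.

By Puiseux's theorem, each half-branch has a convergent expansion
$$s=s_0\pm t^e,\qquad K(t)=\sum_{j\ge j_0}K^{(j)}t^j,\qquad 0<t<\varepsilon,$$
where $j_0$ may be negative. Take $e\ge1$ minimal.

The coefficients of $\det(\lambda I-F(t))$ are meromorphic in $t$. They are bounded for $t>0$, because $F(t)$ is stable, so they are analytic at $t=0$. Since $\theta(s_0)$ is not marginal, the polynomial at $t=0$ has all its roots in the open unit disc. Thus $F(t)$ is also stable for small $t<0$.

The meromorphic function $\Lambda(t)$ vanishes for $t>0$, hence identically. So the values $t<0$ describe another half-branch of equilibria, and $t\mapsto-t$ defines an involution on half-branches.

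This involution has no fixed point. If $e$ is odd, it changes the side of $s_0$. If $e$ is even, minimality forces an odd power of $t$ to appear in $K(t)$, so $K(t)\not\equiv K(-t)$. $\square$

To apply the theorem we need a bound on the set of marginal games and one regular game with an odd number of equilibria. A game with a unique equilibrium does not suffice unless it is also shown to be proper.

## 4. Games with a fully actuated player

In this section the costs are general or standard, and $\Theta$ is the corresponding family of games with $\operatorname{rank}B_1=n$. We write $S_i=B_iB_i^\top$ and $P=\sum_iP_i$.

**Lemma 4.1.** No game in $\Theta$ is marginal.

**Proof.** Let $K$ be an equilibrium and let $F\xi=\lambda\xi$ with $|\xi|=1$. Put $p=\xi^{\mathsf H}P_1\xi$ and $c=(C\xi)^{\mathsf H}H_1C\xi$. Then $c\ge h>0$, where $h$ is the least eigenvalue of $H_1$ for general costs and of $Q_1$ for standard costs. Let $\sigma^2>0$ be the least eigenvalue of $S_1$. From (2.1) and $\Lambda_1\xi=0$,
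$$(1-|\lambda|^2)p=c,\qquad |\lambda|\sigma p\le|\lambda|\,|B_1^\top P_1\xi|=|E_1^\top H_1C\xi|\le(\|H_1\|c)^{1/2}.$$
Hence $1-|\lambda|^2\ge|\lambda|\,\sigma\,(h/\|H_1\|)^{1/2}$. This bounds $|\lambda|$ away from one, locally uniformly in the data. $\square$

Since $\sum_iH_i\succ0$, it follows that $\|P\|\to\infty$ along every escaping sequence. The next lemma restricts the direction of this divergence.

**Lemma 4.2.** Consider a sequence of equilibria along which $B$ and the $H_i$ converge, with $E_i^\top H_i=E_i^\top$ for all $i$ in the limit. Suppose that either

- $A$ converges to an invertible matrix $\bar A$; or
- the costs are standard and $A=\alpha I$ with $\alpha\downarrow0$, in which case set $\bar A=I$.

If $\|P\|\to\infty$ and $P_i/\|P\|\to\bar P_i$, then
$$\sum_i\operatorname{tr}(\bar A^{-1}S_i\bar P_i)=0. \tag{4.1}$$

**Proof.** Let $[L_x\ \ L_u]$ have block rows $E_i^\top H_i$, so that $L_x\to0$ and $L_u\to I$. Let $\Pi$ have block rows $B_i^\top P_i$. The equation $\Lambda=0$ gives $K=-L_u^{-1}(L_x+\Pi F)$, and therefore
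$$MF=A-BL_u^{-1}L_x,\qquad M:=I+BL_u^{-1}\Pi. \tag{4.2}$$
Write the right-hand side of the first equation as $\alpha\tilde A$ with $\tilde A\to\bar A$, taking $\alpha=1$ in the first case. Then $F$ is eventually invertible. Put $X=\alpha F^{-1}=\tilde A^{-1}M$.

Both $X$ and $KX=-L_u^{-1}(L_xX+\alpha\Pi)$ are $O(\|P\|)$. By (2.1),
$$X^\top PX=\alpha^2P+\sum_i(CX)^\top H_i(CX)=O(\|P\|^2).$$
Divide by $\|P\|^3$ and pass to the limit. With $\bar P=\sum_i\bar P_i\succeq0$ and $\bar X=\bar A^{-1}\sum_iS_i\bar P_i$, we obtain $\bar P\bar X=0$. So the range of $\bar X$ lies in $\ker\bar P$, on which $\bar X$ vanishes. Hence $\bar X^2=0$ and $\operatorname{tr}\bar X=0$. $\square$

**Theorem 4.3.** Let $n$ and $N$ be arbitrary, and let $m_1\ge n$.

(a) A generic game with general costs has a finite, odd number of F-NE.

(b) The same holds for standard costs, provided the players with $m_j<n$ have at most $n$ inputs in total. This proviso is automatic if $N=2$.

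**Proof.** The path $(B_1B_1^\top)^{-t/2}B_1$, $0\le t\le1$, shows that each component of $\Theta$ contains games with $S_1=I$ and any prescribed remaining data. By Lemma 3.1, Theorem 3.2 and Lemma 4.1, it suffices to find such a game that is regular and has exactly one equilibrium.

*(a)* Take $A=I$ and $H_i=I$ for all $i$. For nearby games, $H_i\preceq2H_1$ and so $P_i\preceq2P_1$. Along an escaping sequence, every term of (4.1) is nonnegative, so $\bar P_1=0$. Then $\bar P=0$, contradicting $\|\bar P\|=1$. Thus the game is proper.

At this game all the $P_i$ coincide, so $\Lambda=0$ is the optimality condition of a single-player LQ problem. That problem has a unique optimal gain. At this gain $P_1$ is stationary, so $\partial\Lambda/\partial K$ is multiplication by $I+B^\top P_1B\succ0$. The game is therefore regular.

*(b)* Let $\mathcal I=\{i:m_i\ge n\}$. Take $S_i=I$ for $i\in\mathcal I$, and choose the other $B_j$ so that their columns together are linearly independent. Take $Q_i=I$ and $A=\alpha I$, with $0<\alpha\le1$.

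For any gain,
$$\sum_{j\notin\mathcal I}B_jK_j=F-A-\sum_{i\in\mathcal I}B_iK_i .$$
Hence there is a constant $c$, uniform in $\alpha$ and over nearby games, such that for all $j$
$$Q_j+K_j^\top K_j\preceq c\Big(F^\top Q_1F+\sum_{i\in\mathcal I}(Q_i+K_i^\top K_i)\Big).$$
Summing along closed-loop trajectories gives $P_j\preceq2c\sum_{i\in\mathcal I}P_i$. On the other hand, (4.1) forces $\bar P_i=0$ for $i\in\mathcal I$. So $\|P\|\to\infty$ is impossible in both cases of Lemma 4.2. Each of these games is therefore proper, and $P$ stays bounded as $\alpha\downarrow0$.

Put $Z_i=P_i-I=K_i^\top K_i+F^\top P_iF\succeq0$. Since $K_i=-B_i^\top P_iF$ and $FM=\alpha I$,
$$M^\top Z_iM=\alpha^2(P_iS_iP_i+P_i),\qquad M=I+\sum_iS_i+\sum_iS_iZ_i.$$
Consider any limit point as $\alpha\downarrow0$. There $Z_iM=0$ for all $i$. Let $V$ be the orthogonal projector onto the range of $\sum_iZ_i$. Then $VM=0$ and $Z_iV=Z_i$, so
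$$0=\operatorname{tr}(VM)=\operatorname{tr}V+\sum_i\operatorname{tr}(VS_i)+\sum_i\operatorname{tr}(S_iZ_i)\ge\operatorname{tr}V.$$
Thus every $Z_i$ vanishes, and all equilibria tend to $K=0$ as $\alpha\downarrow0$.

At $A=0$ and $K=0$ we have $\Lambda=0$, and $\partial\Lambda/\partial K$ is multiplication by $I+B^\top B$. By the implicit function theorem, for small $\alpha>0$ the game is regular and has exactly one equilibrium. $\square$

**Corollary 4.4.** Consider standard costs, with $A$ invertible and $S_i=B_iR_i^{-1}B_i^\top$. If $A^{-1}S_i+S_iA^{-\top}\succ0$ for every $i$, then an F-NE exists for all $Q_1,\dots,Q_N\succ0$.

**Proof.** Each $S_i$ is invertible, so Theorem 4.3(b) applies. The hypothesis is incompatible with (4.1), so the game is proper. It is a limit of games with equilibria. $\square$

**Remark 4.5.** For standard costs, the equations of [10] are equivalent to
$$\Big(I+\sum_jS_jP_j\Big)F=A,\qquad P_i=Q_i+F^\top(P_i+P_iS_iP_i)F.$$
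Theorem 4.3(b) with all $m_i=n$ shows that they have an odd number of stabilizing solutions for generic $(A,S_i,Q_i)$ with $S_i,Q_i\succeq0$. In these coordinates, every game is a limit of games that have an F-NE. A prescribed low rank of $S_i$ is not covered by this statement. The next section treats the lowest rank for two players.

## 5. Two-player games with scalar inputs

Let $N=2$, $m_1=m_2=1$ and $n\ge2$. Lemma 4.1 is no longer available. We first describe the limits of escaping sequences, then count the games at which they can occur, and finally construct a reference game.

Let $\Theta$ be the family of $(A,B,H_1,H_2)$ such that $(A,B)$ is reachable and, for $i=1,2$,
$$w^{\mathsf H}H_iw>0\quad\text{whenever } 0\ne w=(x,u)\in\mathbb C^{n+2},\ \ Ax+Bu=\lambda x,\ \ |\lambda|=1. \tag{5.1}$$
By compactness, (5.1) is an open condition and holds locally uniformly. The family contains all reachable games with general costs. It also contains all reachable games with standard costs and $\operatorname{rank}B=2$.

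The family is connected. By the Hautus test, the non-reachable pairs with two inputs have codimension at least two, so the reachable pairs form a connected set. For fixed $(A,B)$, the admissible $H_i$ form a convex set containing $I$.

### 5.1. Limits of escaping sequences

A *trajectory* is a real polynomial vector $v(z)=(x(z),u(z))$ with $(I-zA)x=zBu$. Equivalently, $x_0=0$ and $x_{t+1}=[A\ \ B]v_t$ for all $t\ge0$. Reachability gives $c^\top(I-zA)^{-1}B\not\equiv0$ for every $c\neq0$. Therefore:

> **(P)** If two trajectories satisfy $c^\top x(z)\equiv0$ for the same $c\ne0$, they are linearly dependent over $\mathbb R(z)$.

Let $v\neq0$ be a trajectory of degree $d$. Then
$$p_i=v^\sim H_iv$$
is a nonzero polynomial of degree at most $d$ in $\zeta=z+1/z$. Its coefficient of $\zeta^d$ is $\tau_i=v_0^\top H_iv_d$. Degrees of the $p_i$ always refer to $\zeta$. Let $\ell$ be the degree of the rational function $p_2/p_1$, that is, the larger of the two degrees after common factors are cancelled.

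**Lemma 5.1.** Let $\theta\in\Theta$ be non-proper. Put $\kappa=1$ if $\theta$ is marginal and $\kappa=0$ otherwise. Then there is a trajectory $v$ of degree $d\le n-1$, with $v_0\ne0$ and $x_1,\dots,x_d$ linearly independent, for which one of the following holds.

(a) $d+\ell+\kappa\le n-2$.

(b) $d+\ell+\kappa=n-1$ and $\tau_1\tau_2=0$.

(c) $d+\ell+\kappa=n-1$, $\tau_1\tau_2\ne0$, and
$$\sum_{i=1}^2\frac{(E_i^\top v_0)(E_i^\top H_iv_d)}{\tau_i}=0. \tag{5.2}$$

(d) $d+\ell+\kappa\le n$, and for some ordering $\{i,j\}=\{1,2\}$ we have $E_j^\top v_0=0$ and $\deg p_i<\deg p_j$.

**Proof.** *Step 1: identities at an equilibrium.* Let
$$\chi(z)=\det(I-zF),\qquad T_i(z)=E_i+zC(I-zF)^{-1}B_i.$$
For $t\ge1$, the Fourier coefficient of $z^{-t}$ in $T_j^\sim H_iT_i$ is $(F^{t-1}B_j)^\top\Lambda_i^\top=0$. Hence $T_j^\sim H_iT_i$ is analytic in the closed unit disc. By symmetry $T_i^\sim H_iT_i$ is constant, and by (5.1) it is positive. Write it as $G_i^{-2}$ with $G_i>0$.

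Then $y_i=G_i\chi T_i$ is a trajectory of degree at most $n$, with
$$y_i^\sim H_iy_i=\chi^\sim\chi,\qquad y_i(0)=G_iE_i. \tag{5.3}$$
The coefficient of $z^n$ in (5.3) gives $G_iE_i^\top H_iy_{i,n}=\chi_n$. Direct expansion gives $E_i^\top y_{i,1}=G_i(K_iB_i-\operatorname{tr}F)$. Since $K_1B_1+K_2B_2=\operatorname{tr}F-\operatorname{tr}A$, we obtain
$$\sum_{i=1}^2(E_i^\top y_{i,1})(E_i^\top H_iy_{i,n})=-\chi_n(\operatorname{tr}A+\operatorname{tr}F). \tag{5.4}$$

*Step 2: passage to the limit.* Take an escaping sequence, with $\rho(F)\to1$ if $\kappa=1$. Stability bounds $\operatorname{tr}F$ and the coefficients of $\chi$. By (5.1), the functions $G_iT_i$ are uniformly bounded on the unit circle. So along a subsequence $\chi$, $y_i$ and $G_i$ converge. We keep the same letters for the limits. They satisfy (5.3) and $\chi(0)=1$, so $y_i\ne0$.

By the maximum principle, the functions $G_iG_jT_j^\sim H_iT_i$ are uniformly bounded in the unit disc. Hence, in the limit,
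$$\frac{y_j^\sim H_iy_i}{\chi^\sim\chi}\ \text{ is bounded in the unit disc.} \tag{5.5}$$

*Step 3: $y_1$ and $y_2$ are dependent.* Suppose that $\kappa=0$, so that $\|K\|\to\infty$. Before the limit, the input part of $y_i$ equals $K$ times its state part, plus a bounded term. A limit point of $K/\|K\|$ therefore annihilates the state parts of both limits, and (P) applies.

Suppose that $\kappa=1$. Then $\chi$ has a zero $z_0$ on the unit circle, of some order $r\ge1$. Fix $K^0$ with $A+BK^0$ stable. The identity
$$\det\big([-K^0\ \ I]\,[y_1\ \ y_2]\big)=G_1G_2\,\chi(z)\det\big(I-z(A+BK^0)\big)$$
holds along the sequence by Sylvester's determinant formula, and hence in the limit. By (5.1) and (5.3), each $y_i$ vanishes at $z_0$ to order at least $r$. The left side thus vanishes to order at least $2r$, which forces $G_1G_2=0$. The determinant is then identically zero. Since a trajectory is determined linearly by $u-K^0x$, the $y_i$ are dependent.

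In both cases we may write $y_i=\nu_iv$, where $v$ is a trajectory with coprime entries, of some degree $d$. The $\nu_i$ are nonzero polynomials of degree at most $n-d$. From $y_i(0)=G_iE_i$ we get $G_1G_2=0$. So some $\nu_i$ vanishes at $0$, and $d\le n-1$.

It follows that some $c\ne0$ annihilates $x_1,\dots,x_d$. Suppose that $\sum_{t=1}^d\beta_tx_t=0$ with $\beta\ne0$. Then $v'_s=\sum_t\beta_tv_{s+t}$ defines a nonzero trajectory of degree less than $d$ whose states are annihilated by $c$. By (P) and coprimeness, $v'$ is a polynomial multiple of $v$, which is impossible. So $x_1,\dots,x_d$ are independent.

*Step 4: degrees.* Equation (5.3) reads $\nu_i^\sim\nu_ip_i=\chi^\sim\chi$, and the function in (5.5) equals $\nu_j^\sim/\nu_i^\sim$. Using both orderings, we see that $\nu_1/\nu_2$ has no zero or pole in $1\le|z|\le\infty$. Hence $\nu_i=ga_i$, where $a_1,a_2$ are coprime, have equal degree, and have all their roots in the open unit disc. Moreover,
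$$p_2/p_1=(a_1^\sim a_1)/(a_2^\sim a_2).$$
As a polynomial in $\zeta$, the product $a_i^\sim a_i$ has one root $z+1/z$ for each nonzero root $z$ of $a_i$. The map $z\mapsto z+1/z$ is injective on the punctured disc, so the two products are coprime. At most one $a_i$ vanishes at $0$. Therefore
$$\deg a_i=\ell,\qquad \deg p_2-\deg p_1=\operatorname{ord}_0a_2-\operatorname{ord}_0a_1,\qquad d+\ell+\deg g\le n. \tag{5.6}$$
If $\kappa=1$, then also $g(z_0)=0$.

*Step 5: the alternatives.* Suppose that $G_i\ne0=G_j$. Then $v_0$ is a multiple of $E_i$ and $a_j(0)=0$, so (5.6) gives (d).

Suppose that $G_1=G_2=0$. Then $g(0)=0$, so $\deg g\ge1+\kappa$ and $d+\ell+\kappa\le n-1$. Assume that neither (a) nor (b) holds. Then $\deg g=1+\kappa$, the zero of $g$ at $0$ is simple, and $\deg\nu_i=n-d$. Also $\deg p_1=\deg p_2=d$, so $a_i(0)\neq0$ for both $i$. Consequently $c_i:=\nu_{i,1}\nu_{i,n-d}\ne0$.

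Here $\chi_n=0$, $y_{i,1}=\nu_{i,1}v_0$ and $y_{i,n}=\nu_{i,n-d}v_d$. The coefficient of $z^{n-1}$ in (5.3) gives
$$c_1\tau_1=c_2\tau_2=\chi_{n-1}\neq0.$$
The limit of (5.4) is $\sum_ic_i(E_i^\top v_0)(E_i^\top H_iv_d)=0$. Dividing by $\chi_{n-1}$ gives (5.2). $\square$

Two evaluations of the left side of (5.2) will be used. If $v_0$ is a multiple of $E_1$ or of $E_2$, it equals $1$. For standard costs $\tau_i=(E_i^\top v_0)(E_i^\top v_d)$, and it equals $2$. In both situations (c) is impossible.

### 5.2. Counting the exceptional games

**Lemma 5.2.** The marginal games have codimension at least two in $\Theta$. Moreover, a generic game with standard costs is proper as a point of $\Theta$.

**Proof.** Let $q=\dim\Theta$. Fix $d$ and $\ell$, and consider pairs $(\theta,v)$ in which $v$ is a trajectory of degree $d$ with $v_0\neq0$ and $x_1,\dots,x_d$ independent.

The vector $v$ has $nd+2(d+1)$ free coordinates. Its coefficients $v_0,\dots,v_d$ are independent. So the trajectory equations impose $n(d+1)$ independent linear conditions on $(A,B)$, and the pairs form a set of dimension at most $q+2d+2-n$.

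By the same independence, the linear map $(H_1,H_2)\mapsto(p_1,p_2)\in\mathbb R^{2d+2}$ is onto for each $v$. All the conditions of Lemma 5.1 are invariant under scaling of $v$, which removes one more dimension on projecting to $\Theta$. Hence, if $(p_1,p_2)$ is confined to a cone of dimension $r$, the corresponding games have dimension at most
$$q+r-n-1. \tag{5.7}$$

Write $p_i=f\hat p_i$ with $\deg f\le d-\ell$ and $\deg\hat p_i\le\ell$. Such pairs have dimension at most $(d-\ell+1)+2(\ell+1)-1=d+\ell+2$. The four alternatives give the following.

- In (a), take $r=d+\ell+2$.
- In (b), a leading coefficient of $f$, $\hat p_1$ or $\hat p_2$ vanishes, so $r=d+\ell+1$.
- In (c), $r=d+\ell+2$ and (5.2) is one further condition. Indeed, $v_0$ is not a multiple of $E_1$, so $E_1\notin\operatorname{span}(v_0,\dots,v_d)$. Hence $E_1^\top H_1v_d$ can be varied with $p_1$ fixed.
- In (d), $r=d+\ell+1$, and $E_j^\top v_0=0$ is one further condition on $v$.

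In each case the games have dimension at most $q-1-\kappa$. Taking $\kappa=1$ proves the first claim.

Now repeat the count among standard games, with $q$ the dimension of that family. We may assume $\operatorname{rank}B=2$, so that $d\ge1$. Since $x_1,\dots,x_d$ are independent, varying $Q_i$ changes the $d$ lower coefficients of $p_i$ arbitrarily. Prescribing $\tau_i=(E_i^\top v_0)(E_i^\top v_d)$ imposes one condition on two coordinates of $v$, and these coordinates differ for the two players. So each fibre of $(\theta,v)\mapsto(p_1,p_2)$ again has codimension at least $2d+2$, and (5.7) remains valid.

Cases (a) and (b) are unchanged, and (c) is impossible. In (d) we now have $\tau_j=0$, so $\deg p_i<\deg p_j\le d-1$ and $r=d+\ell$. In all cases the dimension is at most $q-1$. $\square$

### 5.3. A reference game and generic existence

**Lemma 5.3.** Some regular game in $\Theta$ has an odd number of equilibria.

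**Proof.** Let $\mu=\lfloor n/2\rfloor$. Let the state store the last $n-\mu$ values of $u_1$ and the last $\mu$ values of $u_2$. With $\gamma_1=1/2$ and $\gamma_2=1/3$, define
$$w(k)^\top H_iw(k)=\sum_{j=1}^2\big(u_j(k)-\gamma_iu_j(k-\mu)\big)^2.$$
The plant is reachable. A vector $w$ as in (5.1) has $u\ne0$, and $w^{\mathsf H}H_iw=|1-\gamma_i\lambda^{-\mu}|^2|u|^2>0$. So this game $\theta^\circ$ lies in $\Theta$.

*The game is proper.* For every nonzero trajectory,
$$p_i=(1-\gamma_iz^\mu)(1-\gamma_iz^{-\mu})\,u^\sim u.$$
Thus $\ell=\mu$ and $\deg p_1=\deg p_2$, which excludes (d). Also $d\ge\mu$. The inequality $d+\ell\le n-1$ is therefore possible only if $n=2\mu+1$ and $d=\mu$. In that case $u_1(z)\equiv0$ and $u_2(z)$ is constant. Then $d+\ell=n-1$, $\tau_1\tau_2\ne0$, and $v_0$ is a multiple of $E_2$. This excludes (a), (b) and (c).

*The degree is odd.* Changing the sign of $u_1$ and of its stored values is a symmetry of the game. It induces a linear involution $J$ on $2\times n$ matrices such that $\Lambda(JK)=J\Lambda(K)$.

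The gains fixed by $J$ are those in which each player feeds back only its own stored inputs. For such gains, $\Lambda=0$ splits into two single-player problems with stage costs $(u_i(k)-\gamma_iu_i(k-\mu))^2$. The law $u_i(k)=\gamma_iu_i(k-\mu)$ is stabilizing and is the only law of zero cost. By Lemma 2.2, $\Lambda$ has exactly one fixed zero $K^\circ$. On the fixed subspace, its derivative at $K^\circ$ is the identity.

By properness, there is a bounded $J$-invariant open set $U$ containing all equilibria, whose closure consists of stabilizing gains. Add $\varepsilon(K-JK)$ to $\Lambda$. For small $\varepsilon\ne0$ this preserves the symmetry, the fixed zeros and the Brouwer degree on $U$ [12]. It also makes $K^\circ$ nondegenerate.

The other zeros then form a compact set on which $J$ acts freely. Near this set, equivariant maps are sections of a vector bundle over the quotient by $J$. By transversality, a small equivariant perturbation supported there makes all these zeros nondegenerate. They occur in pairs $\{K,JK\}$, so the degree is odd.

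Since $\theta^\circ$ is proper, every nearby game has all its equilibria in $U$ and has the same degree. Every nearby regular game therefore has an odd number of equilibria. $\square$

**Theorem 5.4.** Let $N=2$ and $m_1=m_2=1$, with $n$ arbitrary. For general costs, and also for standard costs, a generic game has a finite, odd number of F-NE.

**Proof.** The case $n=1$ is contained in Theorem 4.3. For $n\ge2$, Theorem 3.2 and Lemmas 5.2 and 5.3 show that every regular game in $\Theta$ has an odd number of equilibria. By Lemma 3.1, this settles general costs.

A generic standard game is proper in $\Theta$ by Lemma 5.2. At its equilibria $\partial\Lambda/\partial K$ is invertible, by Lemma 3.1 applied to the standard family. It is therefore a regular point of $\Theta$. $\square$

**Corollary 5.5.** Let $n=2$, with standard costs and scalar inputs. Suppose that $B$ is invertible and that all principal minors of $\hat A=B^{-1}AB$ are nonzero. Then an F-NE exists for all $Q_i\succ0$ and $R_i>0$.

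**Proof.** Rescaling the inputs does not change the principal minors. It suffices to show that the game is proper in $\Theta$.

Otherwise Lemma 5.1 gives a trajectory with $d=1$. Alternatives (a) and (c) are impossible, and (d) would require $\deg p_i<0$. So (b) holds, with $\ell=0$, and hence $\tau_1=\tau_2=0$.

Write $v_0=(0,\omega)$ with $\omega\ne0$. Then $v_1=(B\omega,-\hat A\omega)$, so $\omega_i(\hat A\omega)_i=0$ for $i=1,2$. The principal minor of $\hat A$ on the support of $\omega$ therefore vanishes, a contradiction. $\square$

## 6. An example

The following family shows that Theorem 5.4 cannot hold for all data. It also displays the passage through infinity used in Theorem 3.2. Take two players with scalar inputs, $B=I$, $R_1=R_2=1$ and
$$A=\frac12\begin{bmatrix}1&1\\0&0\end{bmatrix},\qquad Q_1=\begin{bmatrix}1&2+s\\2+s&5\end{bmatrix},\qquad Q_2=\begin{bmatrix}5&2\\2&1\end{bmatrix},\qquad|s|<\frac15 .$$
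The plant is stable and reachable in one step, and both weights are positive definite.

**Proposition 6.1.** For $s=0$ the game has no F-NE. For $s\ne0$ it has exactly one, with closed-loop matrix
$$F=\frac1{2s}\begin{bmatrix}-1&-1\\1&1\end{bmatrix}.$$

**Proof.** As in (4.2), $\Lambda=0$ is equivalent to $MF=A$, where row $i$ of $M$ is row $i$ of $I+P_i$. If $M$ were singular, its range would equal that of $A$, and its second row would vanish. This contradicts $M_{22}>0$.

Hence $F=M^{-1}A=fh^\top$ for some $f\in\mathbb R^2$, where $h=(1,1)^\top$. The rows of $K=F-A$ are also multiples of $h^\top$. By (2.1), $P_i=Q_i+c_ihh^\top$ with $c_i\ge0$. The equation $MF=A$ becomes
$$\begin{bmatrix}2+c_1&2+s+c_1\\2+c_2&2+c_2\end{bmatrix}f=\begin{bmatrix}1/2\\0\end{bmatrix}.$$
Whatever the $c_i\ge0$ are, this is equivalent to $f_1+f_2=0$ and $sf_2=1/2$. For $s=0$ there is no solution. For $s\ne0$ the only solution is the stated $F$, which is nilpotent and hence stable. $\square$

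As $s$ crosses zero, the gain diverges and returns with the opposite sign, while the closed-loop eigenvalues remain at the origin. The diagonal entries of $A$ and its determinant show that the hypothesis of Corollary 5.5 fails here, as it must.

## 7. Conclusions and further extensions

Stability, reachability and positive definite weights do not guarantee an F-NE in discrete time. Nevertheless, in every state dimension a generic game has an odd number of F-NE in the two regimes of Theorems 4.3 and 5.4. For two players, these are the two extremes of actuation: one player has at least $n$ inputs, or both have one.

We have not proved generic existence for the intermediate input dimensions, or for three or more players with scalar inputs when $n\ge2$. Theorem 3.2 would settle any such case, given a codimension-two bound on its marginal games and one regular game with an odd number of equilibria. It would also be of interest to turn the continuation through infinity into a path-following algorithm.
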